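\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\st}{\:|\:}
\newcommand{\x}{\times}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Nazarov's Theorem for the Weyl Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a nonzero integrable function on $\RR^{2d}$ has a Weyl transform of finite
rank, then the set where its modulus exceeds $\eps$ has measure at least
$c\log^d(1/\eps)$ for small $\eps$.  This order is best possible, and for
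$d\le 2$ the constant is independent of the rank.  The result comes from an
inequality of Nazarov type for the Weyl transform.  The method also gives the
optimal exponent in Nazarov's inequality for the Fourier transform on the
plane.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Benedicks' theorem \cite{Benedicks} (see also \cite{AB}) is the form of the
{\em Uncertainty Principle} which forbids a nonzero function and its Fourier
transform to be carried by two sets of finite measure.  Nazarov's theorem says
how much must lie outside such sets: if $S,\Sigma\subseteq\RR^n$ have finite
measure and $\phi\in L^2(\RR^n)$, then
\begin{equation}\label{E:nazarov}
\norm{\phi}\le Ce^{C\abs{S}\abs{\Sigma}}
\bigl(\norm{\phi}_{S^c}+\norm{\hat\phi}_{\Sigma^c}\bigr).
\end{equation}
This is due to Nazarov \cite{Nazarov} for $n=1$, and to Jaming \cite{Jaming}
for general $n$.  Here and below, $\abs{S}$ is the Lebesgue measure of $S$,
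$\norm{\phi}$ is the $L^2$ norm, and $\norm{\phi}_S$ is the $L^2$ norm over
$S$.  The letter $C$ denotes a constant, not always the same, which depends
only on the dimension.  We prove results of this kind for the Weyl transform.

For $w=(x,y)\in\RR^d\x\RR^d$, let $\rho(w)$ be the unitary operator on
$L^2(\RR^d)$ given by
\begin{equation*}
(\rho(x,y)\phi)(t)=e^{\pi i(x\cdot y+2y\cdot t)}\phi(t+x).
\end{equation*}
The {\em Weyl transform} of $f\in L^1(\RR^{2d})$ is
$W(f)=\int f(w)\rho(w)\,dw$.  Vemuri \cite{Vemuri} showed, for $d=1$, that
$f=0$ whenever $W(f)$ has finite rank and $\{f\ne0\}$ has finite measure.
The second hypothesis can be weakened as follows.

\begin{thm}\label{T:main}
Let $f\in L^1(\RR^{2d})$.  If $W(f)$ has rank at most $r<\infty$ and
\begin{equation*}
\liminf_{\eps\to0}
\frac{\abs{\{w\in\RR^{2d}\st\abs{f(w)}>\eps\}}}{\log^d(1/\eps)}<c,
\end{equation*}
then $f=0$.  Here $c>0$ is an absolute constant if $d\le2$, and depends only
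on $d$ and $r$ if $d\ge3$.
\end{thm}

Only the value of $c$ can be improved.  Indeed, for
$f(w)=e^{-\pi\abs{w}^2/2}$ the operator $W(f)$ has rank one, and the quotient
above equals $2^d/d!$.

Write $\norm{X}$ for the Hilbert-Schmidt norm of an operator $X$.  Recall
(see \cite{Folland}) that $W$ extends to an injective map on $L^1+L^2$, which
takes $L^2(\RR^{2d})$ unitarily onto the Hilbert-Schmidt operators.  The
inverse of this unitary map is the Fourier-Wigner transform $\alpha$.  If $X$
has finite rank, then $\alpha(X)(w)=\tr(X\rho(w)^*)$.  We will deduce
Theorem \ref{T:main} from

\begin{thm}\label{T:inequality}
Let $X$ be an operator of rank at most $r$ on $L^2(\RR^d)$, and let
$E\subseteq\RR^{2d}$ have finite measure.
\begin{enumerate}
\item[(a)] In every dimension,
\begin{equation*}
\norm{X}\le C\exp\bigl(C\min\{r\abs{E},\,r^d\abs{E}^{1/d}\}\bigr)
\norm{\alpha(X)}_{E^c}.
\end{equation*}
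\item[(b)] If $d\le2$, there is a constant $C_X$, depending on $X$ but not on
$E$, such that
\begin{equation*}
\norm{X}\le C_X\exp\bigl(C\abs{E}^{1/d}\bigr)\norm{\alpha(X)}_{E^c}.
\end{equation*}
\end{enumerate}
\end{thm}

Part (a) gives information about operators of infinite rank as well.  Let
$\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ be the singular values of $X$, and put
$T_r(X)=(\sum_{j>r}\sigma_j(X)^2)^{1/2}$.  For $f\in L^2(\RR^{2d})$ there is an
operator $X$ of rank at most $r$ with $\norm{f-\alpha(X)}=T_r(W(f))$.  Applying
(a) to this operator gives

\begin{cor}\label{C:tails}
For all $f\in L^2(\RR^{2d})$, all $E$ of finite measure and all $r\ge1$,
\begin{equation*}
\norm{f}\le C\exp\bigl(C\min\{r\abs{E},\,r^d\abs{E}^{1/d}\}\bigr)
\bigl(\norm{f}_{E^c}+T_r(W(f))\bigr).
\end{equation*}
\end{cor}

In particular, if $f\ne0$ vanishes off a set of finite measure, the singular
values of $W(f)$ cannot decay faster than every geometric sequence.

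For each fixed $r$, the power $\abs{E}^{1/d}$ is optimal as
$\abs{E}\to\infty$.  We have not been able to determine the optimal dependence
on $r$.  The example in Section \ref{S:gaussian} shows that the exponent in
Corollary \ref{C:tails} must be at least of order
$\abs{E}^{1/d}+(r\abs{E})^{1/(2d)}$, and we do not know whether this order
suffices.

The case $d=2$ of Theorem \ref{T:inequality}(b) needs an improvement of
\eqref{E:nazarov} itself.

\begin{thm}\label{T:fourier}
If $n\ge2$, the sets $S,\Sigma\subseteq\RR^n$ have finite measure, and
$\phi\in L^2(\RR^n)$, then
\begin{equation*}
\norm{\phi}\le Ce^{C\sqrt{\abs{S}\abs{\Sigma}}}
\bigl(\norm{\phi}_{S^c}+\norm{\hat\phi}_{\Sigma^c}\bigr).
\end{equation*}
\end{thm}

The optimal exponent in \eqref{E:nazarov} is expected to be
$(\abs{S}\abs{\Sigma})^{1/n}$, which is what Gaussians and balls require.
Jaming \cite{Jaming} obtained it when one of the two sets has mean width
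comparable to that of a ball of the same measure.  Theorem \ref{T:fourier}
gives it for arbitrary sets when $n=2$, but not when $n\ge3$.  Our proof of
Theorem \ref{T:inequality}(b) works in any dimension where the expected
exponent is valid.

For operators of rank one, $\alpha(X)$ is an ambiguity function, and the
analogue of Benedicks' theorem is due to Jaming \cite{Jaming98}, Janssen
\cite{Janssen} and Wilczok \cite{Wilczok}.  Narayanan and Ratnakumar \cite{NR}
treated finite rank and compact support.  The theorem of \cite{Vemuri} has a
second proof in \cite{Vemuri2}; for related results on other groups see
\cite{AL,GS}.  Inequalities for a fixed window, with an unspecified constant
depending on the window and the set, may be found in \cite{Wilczok,GM}.  Sharp
constants are known for the Gaussian window and arbitrary sets, by Nicola and
Tilli \cite{NT}, and for rank one projections and centered balls, by Nicola
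\cite{Nicola}.  As far as we know, Theorems \ref{T:main} and
\ref{T:inequality} are new even for $r=1$.

Our argument applies \eqref{E:nazarov} along the diagonals of the kernel of
$X$, and uses the rank along its rows.  The way in which we alternate between
two families of sections was suggested by Meshulam's induction through a
subgroup and a quotient of a finite abelian group \cite{Meshulam}.

\section{The kernel realization}\label{S:kernel}

We identify sets which differ by a null set, and write $1_A$ both for the
indicator function of $A$ and for multiplication by it.  The decreasing
rearrangement of a function $g\ge0$ is
$g^*(a)=\inf\{h\ge0\st\abs{\{g>h\}}\le a\}$.

Let $\K$ be a separable Hilbert space.  A Hilbert-Schmidt operator $X$ on
$L^2(\RR^k,\K)$ has a kernel $X(t,t')$ whose values are Hilbert-Schmidt
operators on $\K$.  Put
\begin{equation*}
\tilde X(t,x)=X(t,t+x),
\end{equation*}
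so that $\norm{\tilde X}=\norm{X}$.  We call $\tilde X(t,\cdot)$ a {\em row},
and $\tilde X(\cdot,x)$ a {\em diagonal}, of $X$.  When $k=d$ and $\K=\CC$, the
definition of $W$ and Fourier inversion give
\begin{equation}\label{E:diagonal}
\alpha(X)(x,y)=e^{-\pi ix\cdot y}\int\tilde X(t,x)e^{-2\pi iy\cdot t}\,dt,
\end{equation}
in the $L^2$ sense.  Thus $\alpha(X)(x,\cdot)$ is the Fourier transform of a
diagonal, up to a factor of modulus one.

For $a\ge0$, define
\begin{equation*}
\omega(a)=\inf_{\abs{A}\le a}
\bigl(\norm{1_{A^c}X}^2+\norm{X1_{A^c}}^2\bigr)^{1/2},
\qquad
\theta(a)=\inf_{\abs{A}\le a}\norm{1_{A^c}X1_{A^c}},
\end{equation*}
where $A\subseteq\RR^k$.  If
$g(t)=\int(\norm{X(t,t')}^2+\norm{X(t',t)}^2)\,dt'$, then
$\omega(a)^2=\int_a^\infty g^*$.  Therefore $\omega$ is continuous and
nonincreasing, $\omega(0)=\sqrt2\norm{X}$, and $\omega(a)\to0$ as
$a\to\infty$.  Note also that
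\begin{equation}\label{E:corner}
\norm{1_{A^c}X1_{A^c}}^2
=\int\norm{\tilde X(\cdot,x)}_{(A\cup(A-x))^c}^2\,dx.
\end{equation}
Finally, $\widetilde{X^*}(t,x)=\tilde X(t+x,-x)^*$, so for
$B\subseteq\RR^k$,
\begin{equation}\label{E:adjoint}
\norm{\widetilde{X^*}}_{\RR^k\x(-B)^c}=\norm{\tilde X}_{\RR^k\x B^c}.
\end{equation}

The first lemma is an estimate of Donoho-Stark type \cite{DS}.

\begin{lem}\label{L:rows}
Suppose $X$ has rank at most $r$.  To each $B\subseteq\RR^k$ of finite measure
one can assign a set $A(B)\subseteq\RR^k$, increasing with $B$, such that
$\abs{A(B)}\le4r\abs{B}$ and
\begin{equation*}
\norm{\tilde X(t,\cdot)}\le\tfrac65\norm{\tilde X(t,\cdot)}_{B^c}
\qquad\text{for almost all $t\notin A(B)$}.
\end{equation*}
\end{lem}

\begin{proof}
Write $X=\sum_{j=1}^r\phi_j\otimes\overline{\psi_j}$ with the $\psi_j$
orthonormal.  Then
\begin{equation}\label{E:finite-rank}
X(t,t')=\sum_{j=1}^r\phi_j(t)\otimes\overline{\psi_j(t')},
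\end{equation}
and $\norm{\tilde X(t,\cdot)}^2=\sum_j\norm{\phi_j(t)}^2$.  Put
$h(t')=\sum_j\norm{\psi_j(t')}^2$, so that $\int h=r$.  By the Cauchy-Schwarz
inequality,
\begin{equation*}
\norm{\tilde X(t,x)}^2\le h(t+x)\norm{\tilde X(t,\cdot)}^2.
\end{equation*}
Let $A(B)=\{t\st\int_Bh(t+x)\,dx>1/4\}$.  Chebyshev's inequality gives
$\abs{A(B)}\le4r\abs{B}$.  For $t\notin A(B)$ we have
$\norm{\tilde X(t,\cdot)}_{B^c}^2\ge\frac34\norm{\tilde X(t,\cdot)}^2$, and
$\sqrt{4/3}<6/5$.
\end{proof}

\begin{cor}\label{C:rows}
If $X$ has rank at most $r$, then
$\omega(8r\abs{B})\le2\norm{\tilde X}_{\RR^k\x B^c}$.
\end{cor}

\begin{proof}
Apply Lemma \ref{L:rows} to $X$ and $B$, and to $X^*$ and $-B$.  Let $A$ be the
union of the two resulting sets.  Integrating over $t\notin A$ and using
\eqref{E:adjoint}, we see that $\norm{1_{A^c}X}$ and
$\norm{X1_{A^c}}=\norm{1_{A^c}X^*}$ are both at most
$\frac65\norm{\tilde X}_{\RR^k\x B^c}$.
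\end{proof}

Block diagonal operators show that the factor $r$ is needed here.  It can be
removed after a generic shear of $\RR^{2d}$, at the price of a constant
depending on $X$.  For $\operatorname{Im}\tau\ge0$, and in any dimension,
define $U_\tau$ on $L^2$ by
\begin{equation*}
\widehat{U_\tau\phi}(\xi)=e^{\pi i\tau\abs{\xi}^2}\hat\phi(\xi).
\end{equation*}
The Fourier transform of $\rho(x,y)\phi$ is
$e^{\pi ix\cdot(2\xi-y)}\hat\phi(\xi-y)$.  Therefore, for real $\tau$, we have
$U_\tau\rho(x,y)U_\tau^{-1}=\rho(x+\tau y,y)$, and
\begin{equation}\label{E:shear}
\alpha(U_\tau XU_\tau^{-1})(x,y)=\alpha(X)(x-\tau y,y).
\end{equation}
The next lemma uses the positivity of the energy in the same way as
Hegerfeldt's theorem on instantaneous spreading \cite{Hegerfeldt}.

\begin{lem}\label{L:spreading}
Let $V\subseteq L^2(\RR^d)$ be a nonzero finite dimensional subspace.  For
almost all $\tau\in\RR$, no nonzero element of $U_\tau V$ vanishes on a set of
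positive measure.
\end{lem}

\begin{proof}
Let $\psi_1,\dots,\psi_m$ be a basis of $V$.  For
$t=(t_1,\dots,t_m)\in\RR^{md}$, put $\Psi(t)=\det(\psi_j(t_l))$.  Then $\Psi$ is
a nonzero element of $L^2(\RR^{md})$, and
$(U_\tau\Psi)(t)=\det((U_\tau\psi_j)(t_l))$.  The function
\begin{equation*}
h(\tau,t)=(\tau+i)^{-1}(U_\tau\Psi)(t)
\end{equation*}
belongs to $L^2(\RR\x\RR^{md})$.  For each $g\in L^2(\RR^{md})$, the function
$\tau\mapsto\langle U_\tau\Psi,g\rangle$ is bounded and continuous in the
closed upper half plane, and holomorphic in its interior.  Its quotient by
$\tau+i$ therefore lies in the Hardy space $H^2$.  It follows that
$h\in H^2\otimes L^2(\RR^{md})=L^2(\RR^{md},H^2)$.

So $h(\cdot,t)\in H^2$ for almost all $t$.  Since evaluation at $i$ is a
bounded functional on $H^2$, the value of $h(\cdot,t)$ at $i$ is
$(2i)^{-1}(U_i\Psi)(t)$ for almost all $t$.  Now $U_i\Psi$, the convolution of
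$\Psi$ with a Gaussian, is real analytic and not identically zero, so it is
nonzero almost everywhere.  Thus for almost all $t$, $h(\cdot,t)$ is a nonzero
element of $H^2$, and hence is nonzero almost everywhere on $\RR$.

By Fubini's theorem, for almost all real $\tau$ the function $U_\tau\Psi$ is
nonzero almost everywhere.  If a nontrivial linear combination of the
$U_\tau\psi_j$ vanishes on a set $F$, then $U_\tau\Psi$ vanishes on $F^m$.  For
such $\tau$, this forces $\abs{F}=0$.
\end{proof}

\begin{cor}\label{C:generic-rows}
Let $X_0\ne0$ be a finite rank operator on $L^2(\RR^d)$.  There exist
$\tau\in\RR$ and $\delta\in(0,1]$ such that $X=U_\tau X_0U_\tau^{-1}$ satisfies
\begin{equation*}
\omega(4\abs{B})\le2\delta^{-1}\norm{\tilde X}_{\RR^d\x B^c}
\end{equation*}
for all $B\subseteq\RR^d$ of finite measure.
\end{cor}

\begin{proof}
Let $V$ be the sum of the ranges of $X$ and $X^*$.  By Lemma
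\ref{L:spreading}, we may choose $\tau$ so that every nonzero $\psi\in V$ is
nonzero almost everywhere.  Let $\Omega=[0,1]^d$.  The function
\begin{equation*}
\psi\mapsto\inf\{\norm{\psi}_F\st F\subseteq\Omega,\ \abs{F}\ge1/2\}
\end{equation*}
is Lipschitz on $V$.  It is positive at each $\psi\ne0$, because
$\abs{\psi}$ is bounded below on a subset of $\Omega$ of measure $3/4$.  Let
$\delta$ be its minimum on the unit sphere of $V$.

Since $\int\abs{(t+B)\cap\Omega}\,dt=\abs{B}$, we have
$\abs{\Omega\setminus(t+B)}\ge1/2$ for all $t$ outside a set of measure at most
$2\abs{B}$.  By \eqref{E:finite-rank}, $\overline{X(t,\cdot)}$ lies in the range
of $X^*$ for almost all $t$.  So for almost all $t$ outside that set,
\begin{equation*}
\norm{\tilde X(t,\cdot)}\le\delta^{-1}\norm{\tilde X(t,\cdot)}_{B^c}.
\end{equation*}
The same holds for $X^*$ and $-B$, and we conclude as in Corollary
\ref{C:rows}.
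\end{proof}

If $X$ has rank one, then
$\norm{1_{A^c}X1_{A^c}}\norm{X}=\norm{1_{A^c}X}\norm{X1_{A^c}}$, so $\theta$ is
of second order in $\omega$.  The following proposition exploits this, and is
the basis of Section \ref{S:bootstrap}.

\begin{prop}\label{P:gap}
Let $X$ be a Hilbert-Schmidt operator on $L^2(\RR^k,\K)$.  Suppose that
$\Lambda\ge1$, $\eps\ge0$, and
\begin{equation}\label{E:bootstrap}
\omega(a)\le\Lambda(\theta(a)+\eps)\qquad\text{for all $a>0$}.
\end{equation}
Then $\sigma_j(X)\le4\Lambda^2(T_j(X)+\eps)$ for all $j\ge1$.
\end{prop}

\begin{proof}
Let $X=\sum_l\sigma_l\,\phi_l\otimes\overline{\psi_l}$ be a singular value
decomposition.  We may assume that $\sigma_j>0$.  The operator
$Z=\sum_{l\le j}\sigma_l^{-1}\psi_l\otimes\overline{\phi_l}$ has operator norm
$1/\sigma_j$, and $\norm{X-XZX}=T_j(X)$.  Therefore
\begin{equation*}
\norm{1_{A^c}X1_{A^c}}\le
\sigma_j^{-1}\norm{1_{A^c}X}\norm{X1_{A^c}}+T_j(X)
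\end{equation*}
for every $A$, and so $\theta(a)\le\omega(a)^2/\sigma_j+T_j(X)$.  Since
$0<\sigma_j/(2\Lambda)<\omega(0)$, there exists $a>0$ with
$\omega(a)=\sigma_j/(2\Lambda)$.  For this $a$, \eqref{E:bootstrap} gives
\begin{equation*}
\frac{\sigma_j}{2\Lambda}\le\frac{\sigma_j}{4\Lambda}+\Lambda(T_j(X)+\eps).
\qedhere
\end{equation*}
\end{proof}

\section{The peeling argument}\label{S:peeling}

In this section we prove Theorem \ref{T:fourier}, and the bound with exponent
$r\abs{E}$ in Theorem \ref{T:inequality}(a).

\begin{lem}\label{L:one-sided}
If $\phi\in L^2(\RR^n)$ and $\hat\phi$ vanishes off $\Sigma$, then
$\norm{\phi}\le e^{C\abs{S}\abs{\Sigma}}\norm{\phi}_{S^c}$, for any $S$ and
$\Sigma$ of finite measure.
\end{lem}

\begin{proof}
Put $p=\abs{S}\abs{\Sigma}$.  If $p\ge1/2$, this follows from
\eqref{E:nazarov} by enlarging $C$.  Suppose $p<1/2$.  Since
$\sup\abs{\phi}^2\le\abs{\Sigma}\norm{\phi}^2$, we have
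$\norm{\phi}_{S^c}^2\ge(1-p)\norm{\phi}^2\ge e^{-2p}\norm{\phi}^2$.
\end{proof}

The point of the next proposition is that its conclusion does not involve the
number $M$ of steps.

\begin{prop}\label{P:peeling}
Let $\emptyset=A_0\subseteq\dots\subseteq A_M\subseteq\RR^k$ and
$\emptyset=B_0\subseteq\dots\subseteq B_M\subseteq\RR^l$ be measurable sets.
Put $I_m=A_m\setminus A_{m-1}$ and $J_m=B_m\setminus B_{m-1}$.  Let
$u,v\in L^2(\RR^k\x\RR^l)$ vanish off $A_M\x\RR^l$ and $\RR^k\x B_M$
respectively.  Suppose that for $1\le m\le M$ there are $\lambda_m\ge0$ with
\begin{align}
\norm{u}_{I_m\x\RR^l}&\le\tfrac65e^{\lambda_m}\norm{u}_{I_m\x B_m^c},
\label{E:u-step}\\
\norm{v}_{\RR^k\x J_m}&\le\tfrac65e^{\lambda_m}\norm{v}_{A_{m-1}^c\x J_m}.
\label{E:v-step}
\end{align}
Then $\norm{u}\le C\exp(C\sum_m\lambda_m)\norm{u-v}$, where $C$ is absolute.
\end{prop}

\begin{proof}
Put $\eps=\norm{u-v}$, and
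\begin{equation*}
P_m=\norm{u}_{A_m^c\x\RR^l},\qquad Q_m=\norm{v}_{\RR^k\x B_m^c},\qquad
R_m=P_m+Q_m+\eps.
\end{equation*}
Then $R_M=\eps$ and $R_0\ge\norm{u}$.  Write
$\gamma_m=\frac65e^{\lambda_m}$.  By \eqref{E:u-step} and \eqref{E:v-step},
\begin{equation*}
\begin{aligned}
P_{m-1}&\le P_m+\gamma_m(Q_m+\eps)\le P_m+\gamma_mR_m,\\
Q_{m-1}&\le Q_m+\gamma_m(P_{m-1}+\eps)\le Q_m+\gamma_m(1+\gamma_m)R_m.
\end{aligned}
\end{equation*}
Therefore
\begin{equation}\label{E:one-step}
R_{m-1}\le(1+\gamma_m)^2R_m\le5e^{2\lambda_m}R_m.
\end{equation}

Call $m$ {\em good} if $\gamma_m\le5/4$.  A run of good indices can be treated
in a single step.  Suppose that every $m$ with $i<m\le j$ is good, and put
\begin{gather*}
a=\norm{u}_{(A_j\setminus A_i)\x\RR^l},\qquad
b=\norm{v}_{\RR^k\x(B_j\setminus B_i)},\\
\Gamma=\bigcup_{i<m\le j}I_m\x B_m^c,\qquad
\Delta=\bigcup_{i<m\le j}A_{m-1}^c\x J_m.
\end{gather*}
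Squaring and summing \eqref{E:u-step} and \eqref{E:v-step} gives
$\norm{u}_\Gamma\ge\frac45a$ and $\norm{v}_\Delta\ge\frac45b$.  The sets
$\Gamma$ and $\Delta$ are disjoint, since a common point of $I_m\x B_m^c$ and
$A_{m'-1}^c\x J_{m'}$ would force both $m\ge m'$ and $m'>m$.  Both sets are
contained in $A_i^c\x B_i^c$.  Hence
\begin{equation*}
\begin{aligned}
\norm{v}_\Gamma^2&\le Q_i^2-\norm{v}_\Delta^2\le Q_j^2+\tfrac9{25}b^2,\\
\norm{u}_\Delta^2&\le P_i^2-\norm{u}_\Gamma^2\le P_j^2+\tfrac9{25}a^2.
\end{aligned}
\end{equation*}
It follows that
\begin{equation*}
\tfrac45a\le\eps+Q_j+\tfrac35b,\qquad
\tfrac45b\le\eps+P_j+\tfrac35a.
\end{equation*}
Adding these, we get $a+b\le10R_j$, and so
\begin{equation}\label{E:good-run}
R_i\le R_j+a+b\le11R_j.
\end{equation}

If $m$ is not good, then $\lambda_m>\log(25/24)>1/25$.  So the number $N$ of
such indices is at most $25\sum_m\lambda_m$, and the good indices form at most
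$N+1$ runs.  Use \eqref{E:good-run} on each run, and \eqref{E:one-step} at the
other indices.  This gives
$R_0\le11^{N+1}5^N\exp(2\sum_m\lambda_m)\,\eps$.
\end{proof}

For a nonnegative integrable simple function $\eta$ and $b>0$, put
\begin{equation*}
L_\eta(b)=\{\eta>\eta^*(b)\}.
\end{equation*}
This set increases with $b$, has measure at most $b$, and $\eta\le\eta^*(b)$ on
its complement.  It is empty for small $b$, and equals $\{\eta>0\}$ for large
$b$.  Since $b\,\eta^*(b)\le2\int_{b/2}^b\eta^*$, any sequence $b_m=2^mb_0$
satisfies
\begin{equation}\label{E:dyadic}
\sum_{m\ge0}b_m\eta^*(b_m)\le2\int\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:fourier}]
By approximation in measure, we may assume that $S$ and $\Sigma$ are finite
unions of boxes, and have positive measure.  Define $\phi_1=1_S\phi$ and
$\hat\phi_2=1_\Sigma\hat\phi$.  Write points of $\RR^n=\RR\x\RR^{n-1}$ as
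$(t,t')$, with dual variables $(\xi,\xi')$.  Let $u(t,\xi')$ and $v(t,\xi')$ be
the Fourier transforms of $\phi_1$ and $\phi_2$ in the variable $t'$.  Then
\begin{equation}\label{E:uv}
\norm{\phi}\le\norm{u}+\norm{\phi}_{S^c},\qquad
\norm{u-v}\le\norm{\phi}_{S^c}+\norm{\hat\phi}_{\Sigma^c}.
\end{equation}

Consider the simple functions
\begin{equation*}
\nu(t)=\abs{\{t'\st(t,t')\in S\}},\qquad
\eta(\xi')=\abs{\{\xi\st(\xi,\xi')\in\Sigma\}}.
\end{equation*}
Put $\kappa=(\abs{S}/\abs{\Sigma})^{1/2}$, $b_m=2^mb_0$,
$A_m=L_\nu(\kappa b_m)$ and $B_m=L_\eta(b_m)$.  Choose $b_0$ so small that
$A_0=B_0=\emptyset$, and $M$ so large that $A_M=\{\nu>0\}$ and
$B_M=\{\eta>0\}$.  Then $u$ vanishes off $A_M\x\RR^{n-1}$, and $v$ vanishes off
$\RR\x B_M$.

For almost all $t\in I_m$, the Fourier transform of $u(t,\cdot)$ vanishes off a
set of measure $\nu(t)\le\nu^*(\kappa b_{m-1})$, while
$\abs{B_m}\le2b_{m-1}$.  For almost all $\xi'\in J_m$, the Fourier transform of
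$v(\cdot,\xi')$ vanishes off a set of measure $\eta(\xi')\le\eta^*(b_{m-1})$,
while $\abs{A_{m-1}}\le\kappa b_{m-1}$.  Apply Lemma \ref{L:one-sided} to each
of these functions, square, and integrate.  We obtain \eqref{E:u-step} and
\eqref{E:v-step} with
\begin{equation*}
\lambda_m=Cb_{m-1}\bigl(\nu^*(\kappa b_{m-1})+\kappa\eta^*(b_{m-1})\bigr).
\end{equation*}
By \eqref{E:dyadic},
\begin{equation*}
\sum_m\lambda_m\le2C\bigl(\kappa^{-1}\abs{S}+\kappa\abs{\Sigma}\bigr)
=4C\sqrt{\abs{S}\abs{\Sigma}}.
\end{equation*}
Proposition \ref{P:peeling} and \eqref{E:uv} now give the theorem.
\end{proof}

\begin{prop}\label{P:linear}
If $X$ is an operator of rank at most $r$ on $L^2(\RR^d)$ and
$E\subseteq\RR^{2d}$ has finite measure, then
$\norm{X}\le Ce^{Cr\abs{E}}\norm{\alpha(X)}_{E^c}$.
\end{prop}

\begin{proof}
Again we may assume that $E$ is a finite union of boxes.  Let
$Y=W(1_E\alpha(X))$, $u=\tilde X$ and $v=\tilde Y$.  Then $\norm{u}=\norm{X}$
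and $\norm{u-v}=\norm{\alpha(X)}_{E^c}$.  Put $E_x=\{y\st(x,y)\in E\}$,
$\eta(x)=\abs{E_x}$, $b_m=2^mb_0$ and $B_m=L_\eta(b_m)$.  Choose $b_0$ and
$M\ge1$ so that $B_0=B_1=\emptyset$ and $B_M=\{\eta>0\}$.  With the notation of
Lemma \ref{L:rows}, define
\begin{equation*}
A_{m-1}=A(B_m)\quad(1\le m\le M),\qquad A_M=\RR^d.
\end{equation*}
These sets increase, and $A_0=\emptyset$.  Since $I_m$ is disjoint from
$A(B_m)$, Lemma \ref{L:rows} gives \eqref{E:u-step} for any $\lambda_m\ge0$.

By \eqref{E:diagonal}, the Fourier transform of $v(\cdot,x)$ vanishes off
$E_x$.  In particular $v$ vanishes off $\RR^d\x B_M$.  For $x\in J_m$ we have
$\abs{E_x}\le\eta^*(b_{m-1})$, while $\abs{A_{m-1}}\le8rb_{m-1}$.  So Lemma
\ref{L:one-sided} gives \eqref{E:v-step} with
$\lambda_m=Crb_{m-1}\eta^*(b_{m-1})$.  By \eqref{E:dyadic},
$\sum_m\lambda_m\le2Cr\abs{E}$, and Proposition \ref{P:peeling} applies.
\end{proof}

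\section{The bootstrap argument}\label{S:bootstrap}

Both parts of Theorem \ref{T:inequality} are now proved by verifying
\eqref{E:bootstrap} with $\eps=\norm{\alpha(X)}_{E^c}$.

\begin{proof}[Proof of Theorem \ref{T:inequality}(b)]
We may assume that $X\ne0$.  The shear in \eqref{E:shear} preserves measure,
and the number $\tau$ in Corollary \ref{C:generic-rows} does not depend on $E$.
So we may also assume that $X$ satisfies the conclusion of that corollary.
Given $a>0$, put $E_x=\{y\st(x,y)\in E\}$ and
\begin{equation*}
B=\{x\in\RR^d\st\abs{E_x}>4\abs{E}/a\}.
\end{equation*}
Then $\abs{B}\le a/4$.  Let $\abs{A}\le a$, and put $S_x=A\cup(A-x)$.  For
$x\notin B$ we have $\abs{S_x}\abs{E_x}\le8\abs{E}$.  Apply \eqref{E:nazarov} if
$d=1$, and Theorem \ref{T:fourier} if $d=2$.  By \eqref{E:diagonal}, we get
\begin{equation*}
\norm{\tilde X(\cdot,x)}\le Ce^{C\abs{E}^{1/d}}
\bigl(\norm{\tilde X(\cdot,x)}_{S_x^c}
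+\norm{\alpha(X)(x,\cdot)}_{E_x^c}\bigr)
\end{equation*}
for almost all $x\notin B$.  Take the $L^2$ norm over $x\notin B$, use
\eqref{E:corner}, and take the infimum over $A$.  Together with Corollary
\ref{C:generic-rows}, this gives
\begin{equation*}
\omega(a)\le2\delta^{-1}\norm{\tilde X}_{\RR^d\x B^c}
\le\Lambda(\theta(a)+\eps),\qquad
\Lambda=C\delta^{-1}e^{C\abs{E}^{1/d}}.
\end{equation*}
Let $j$ be the rank of $X$.  Then $\sigma_j(X)>0$ and $T_j(X)=0$, so
$\sigma_j(X)\le4\Lambda^2\eps$ by Proposition \ref{P:gap}.  This is the
required inequality, with $C_X=C\delta^{-2}\norm{X}/\sigma_j(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inequality}(a)]
In view of Proposition \ref{P:linear}, it remains to show that
\begin{equation}\label{E:induction}
\norm{X}\le C\exp\bigl(Cr^d\abs{E}^{1/d}\bigr)\norm{\alpha(X)}_{E^c}.
\end{equation}
We use induction on $d$.  Proposition \ref{P:linear} implies
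\eqref{E:induction} if $d=1$ or $\abs{E}\le1$.  So assume that $d\ge2$ and
$\beta=\abs{E}^{1/d}\ge1$.

Regard $X$ as an operator on $L^2(\RR,\K)$ with $\K=L^2(\RR^{d-1})$, and let
$\tilde X$, $\omega$ and $\theta$ refer to this realization.  By
\eqref{E:finite-rank}, $\tilde X(t,x)$ is an operator of rank at most $r$ on
$\K$ for almost all $(t,x)\in\RR^2$.  Write points of $\RR^{2d}$ as $(x,y,z)$,
where $(x,y)\in\RR^2$ is the first pair of conjugate coordinates and
$z\in\RR^{2d-2}$.  Put
\begin{equation*}
G(t,x,z)=\alpha(\tilde X(t,x))(z).
\end{equation*}
Then $\norm{G(t,x,\cdot)}=\norm{\tilde X(t,x)}$.  By \eqref{E:diagonal}, in
dimensions $d$ and $d-1$, the Fourier transform of $G(\cdot,x,z)$ is
$y\mapsto e^{\pi ixy}\alpha(X)(x,y,z)$.

Given $a>0$, define
\begin{equation*}
\begin{aligned}
E_{x,z}&=\{y\st(x,y,z)\in E\},&\qquad
D&=\{(x,z)\st\abs{E_{x,z}}>8r\beta/a\},\\
D_x&=\{z\st(x,z)\in D\},&
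B&=\{x\st\abs{D_x}>\beta^{d-1}\}.
\end{aligned}
\end{equation*}
By Chebyshev's inequality, $\abs{D}\le a\beta^{d-1}/(8r)$, and hence
$\abs{B}\le a/(8r)$.  So Corollary \ref{C:rows} gives
\begin{equation}\label{E:first}
\omega(a)\le2\norm{\tilde X}_{\RR\x B^c}.
\end{equation}
For $x\notin B$, apply the induction hypothesis to the operator
$\tilde X(t,x)$ and the set $D_x$.  Taking the $L^2$ norm over $t\in\RR$ and
$x\notin B$, we get
\begin{equation}\label{E:second}
\norm{\tilde X}_{\RR\x B^c}\le Ce^{Cr^{d-1}\beta}\norm{G}_{\RR\x D^c}.
\end{equation}
Now let $A\subseteq\RR$ with $\abs{A}\le a$.  For $(x,z)\notin D$, apply
\eqref{E:nazarov} with $n=1$ to the function $G(\cdot,x,z)$ and the sets
$A\cup(A-x)$ and $E_{x,z}$.  The product of their measures is at most
$16r\beta$.  Take the $L^2$ norm over $(x,z)\notin D$, use \eqref{E:corner}, and
take the infimum over $A$.  We get
\begin{equation}\label{E:third}
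\norm{G}_{\RR\x D^c}\le Ce^{Cr\beta}(\theta(a)+\eps).
\end{equation}

Since $d\ge2$ and $\beta\ge1$, the inequalities \eqref{E:first},
\eqref{E:second} and \eqref{E:third} imply \eqref{E:bootstrap} with
$\Lambda=\exp(Cr^{d-1}\beta)$.  Therefore, by Proposition \ref{P:gap},
\begin{equation*}
T_{j-1}(X)+\eps\le\sigma_j(X)+T_j(X)+\eps\le5\Lambda^2(T_j(X)+\eps)
\end{equation*}
for $1\le j\le r$.  As $T_0(X)=\norm{X}$ and $T_r(X)=0$, we conclude that
$\norm{X}\le(5\Lambda^2)^r\eps$.  This proves \eqref{E:induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose $f\ne0$.  Then $X=W(f)\ne0$ and $f=\alpha(X)$.  For $\eps>0$, the set
$E(\eps)=\{\abs{f}>\eps\}$ has finite measure, and
$\norm{f}_{E(\eps)^c}^2\le\eps\int\abs{f}$.  By Theorem \ref{T:inequality},
\begin{equation*}
\tfrac12\log(1/\eps)\le C'\abs{E(\eps)}^{1/d}+O(1)\qquad(\eps\to0),
\end{equation*}
where $C'$ is absolute if $d\le2$, and $C'=Cr^d$ if $d\ge3$.  So the lower
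limit in the theorem is at least $c=(2C')^{-d}$.
\end{proof}

\section{The Gaussian example}\label{S:gaussian}

\begin{prop}\label{P:gaussian}
For every $s>0$ and every integer $r\ge1$, there exist a set
$E\subseteq\RR^{2d}$ of measure $s$ and a nonzero $f\in L^2(\RR^{2d})$ such that
\begin{equation*}
\norm{f}_{E^c}+T_r(W(f))\le
2\sqrt d\,\exp\bigl(-\tfrac12\max\{s^{1/d},(rs)^{1/(2d)}\}\bigr)\norm{f}.
\end{equation*}
If $r\le s$, then $W(f)$ may be taken to have rank one.
\end{prop}

\begin{proof}
Let $\mu\ge1$, $f(w)=e^{-\pi\mu\abs{w}^2/2}$ and $q=(\mu-1)/(\mu+1)$.  By
Mehler's formula (see \cite{Folland}), $W(f)$ is diagonal in the Hermite basis,
with eigenvalues $(1-q)^dq^{n_1+\dots+n_d}$, where $n_1,\dots,n_d\ge0$.  Let
$E$ be the product of $d$ centered discs, each of area $s^{1/d}$.  Then
\begin{equation*}
\norm{f}_{E^c}^2\le d\,e^{-\mu s^{1/d}}\norm{f}^2.
\end{equation*}
If $r\le s$, take $\mu=1$.  Then $W(f)$ has rank one, and the result follows.

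If $r>s$, take $\mu=(r/s)^{1/(2d)}$, and let $m=\lfloor r^{1/d}\rfloor$.  There
are at most $r$ indices with all $n_j<m$.  Since $q\le e^{-2/\mu}$ and
$m\ge r^{1/d}/2$,
\begin{equation*}
T_r(W(f))^2\le d\,q^{2m}\norm{f}^2\le d\,e^{-2r^{1/d}/\mu}\norm{f}^2.
\end{equation*}
It remains to note that $\mu s^{1/d}=r^{1/d}/\mu=(rs)^{1/(2d)}\ge s^{1/d}$.
\end{proof}

\end{document}
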